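\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\dot B}
\newcommand{\De}{\dot\Delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\les}{\lesssim}

\title{\bf The low Mach number limit of global solutions to the full compressible Navier--Stokes system with large temperature variations}
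\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous, heat-conducting perfect gas in $\R^d$, $d\ge2$, with ill-prepared data. The velocity and the acoustic waves may be large, and the density and temperature may have variations of any size, independent of the Mach number. If the zero Mach number system has a global regular solution and the limiting temperature profile satisfies an integrability condition, then the compressible flow is global for small Mach number and converges on the whole time axis in scaling critical norms. For $d\ge3$ the data have critical regularity. For $d=2$ we need an arbitrarily small amount of extra regularity, and we show that without it even a local solution may fail to exist. The global large data theorem of S.~Li required $d\ge3$ and temperature variations of the order of the Mach number, while Alazard's theorem for large variations is local in time. Our result is unconditional for arbitrary plane velocities with nearly constant temperature, and for arbitrarily large radial temperature profiles with potential initial momentum.

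\medskip
\noindent{\bf Keywords:} Full compressible Navier--Stokes equations, Low Mach number limit, Large temperature variations, Critical spaces, Global existence

\medskip
\noindent{\bf Mathematics Subject Classification:} 35Q30, 35B25, 76N10, 76N06
\end{abstract}

\tableofcontents

\section{Introduction and main results}

At Mach number $\ep\in(0,1]$, the density $\vr$, velocity $u$ and temperature $\theta$ of a perfect gas in $\R^d$, $d\ge2$, satisfy
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr u)=0,\\
&\vr D_tu+\ep^{-2}\nabla(\vr\theta)=\cL u,\\
&(\gamma-1)^{-1}\vr D_t\theta+\vr\theta\Div u=\kappa\Delta\theta+\ep^2\,\mathbb S:\nabla u .
\end{aligned}\right.
\end{equation}
Here $D_t=\p_t+u\cdot\nabla$, $\mathbb Du$ is the symmetric part of $\nabla u$, $\mathbb S=2\mu\mathbb Du+\lambda(\Div u)\mathbb I$ and $\cL u=\Div\mathbb S$. The coefficients are constants with $\mu>0$, $\nu:=2\mu+\lambda>0$, $\kappa>0$ and $\gamma>1$. The state at infinity is $(\vr,u,\theta)=(1,0,1)$.

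The singular term forces the pressure $\vr\theta$ to be almost constant, but it does not constrain $\vr$ and $\theta$ separately. We therefore set
\[
b=\frac1\vr,\qquad \vr\theta=1+\ep p,\qquad k=\frac{(\gamma-1)\kappa}{\gamma}.
\]
Then $\theta=b+\ep bp$, and $U=(b,u,p)$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_tb=b\Div u,\\
&D_tu-b\cL u+\ep^{-1}b\nabla p=0,\\
&D_tp+\gamma\ep^{-1}(\Div u-k\Delta b)-\gamma k\Delta(bp)=-\gamma p\Div u+(\gamma-1)\ep\,\mathbb S:\nabla u .
\end{aligned}\right.
\end{equation}
Let $\QQ=\nabla\Delta^{-1}\Div$ and $\PP=I-\QQ$. The formal limit of \eqref{sys} is the zero Mach number system
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr u)=0,\qquad \Div u=k\Delta b,\qquad \vr b=1,\\
&\p_t\PP(\vr u)+\PP\Div(\vr u\otimes u)=\mu\Delta\PP u,\\
&b|_{t=0}=b_0,\qquad \PP(\vr u)|_{t=0}=\PP(u_0/b_0),
\end{aligned}\right.
\end{equation}
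in which $b$ is the temperature. For $b_0=1$ this is the incompressible Navier--Stokes system.

We first recall the results in critical spaces, where $\vr-1$ and $\theta-1$ are $O(\ep)$. Danchin constructed small global solutions of the full system for $d\ge3$ in \cite{D1} and studied the barotropic low Mach number limit in \cite{D2}. Danchin and He \cite{DH} treated the limit for the full system with small data, and Fujii \cite{F} treated barotropic flows with large critical data. The closest result to ours is due to Li \cite{L}. He proved global existence and convergence for the full system with large data when $d\ge3$, $\vr_0=1+\ep a_0$, $\theta_0=1+\ep\vartheta_0$, and the incompressible limit is global.

When $\theta-1$ is of order one, the singular operator has variable coefficients. M\'etivier and Schochet \cite{MS} justified the limit for the Euler equations, and Alazard \cite{A} did so for \eqref{NSF}. Both results are local in time and require high Sobolev regularity; see \cite{GJJO} for domains with boundary. The global results known to us concern well-prepared data near a weak one-dimensional diffusion wave, on $\R$ \cite{HWW} and on $\R\times\mathbb T^2$ \cite{JLM}. Danchin and Liao \cite{DL} solved \eqref{lim} in critical spaces and raised the problem of justifying the limit in that framework.

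We obtain a theorem that allows large temperature variations, large ill-prepared data, critical regularity and infinite time together. Write
\[
s=\frac d2,\qquad \B^\tau=\B^\tau_{2,1}(\R^d),\qquad \Gamma=(1-\ep^2\Delta)^{-1/2}.
\]
For $\sigma\ge0$ and $U=(b,u,p)$ with $b-1\in\B^s$, put
\begin{gather*}
X^\ep(U)=\|\Gamma^{-\sigma}(\nabla b,u,\Gamma p)\|_{\B^{s-1}},\qquad
D^\ep(U)=\|\Gamma^{-\sigma}(\Gamma^2\nabla b,u,\Gamma p)\|_{\B^{s+1}},\\
E^\ep[U](I)=\sup_{I}X^\ep(U)+\int_ID^\ep(U)\,dt .
\end{gather*}
We also apply $X^\ep$ to differences of such triples. Below the frequency $1/\ep$, it measures $(b,u)$ in the critical norm of \eqref{lim}. Above that frequency, and for $\sigma=0$, it is the rescaled critical norm $\B^s\times\B^{s-1}\times\B^{s-2}$ of \eqref{NSF}. A \emph{regular solution} of \eqref{sys} on $[0,T)$ is a distributional solution which is continuous in time for $X^\ep$, and has $E^\ep<\infty$ and $\inf b>0$ on compact subintervals.

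\begin{Theorem}\label{main}
Let $\sigma=0$ if $d\ge3$, and let $\sigma\in(0,\frac12]$ be arbitrary if $d=2$. Let $U_0=(b_0,u_0,p_0)$ satisfy $\inf b_0>0$ and
\begin{equation}\label{data}
b_0-1\in\B^s\cap\B^{s+\sigma}\cap L^{\frac{d+1}2},\qquad u_0\in\B^{s-1}\cap\B^{s-1+\sigma},\qquad p_0\in\B^{s-1}.
\end{equation}
Let $0<T\le\infty$, and suppose that \eqref{lim} has a solution $(b^*,u^*)$ in the class
\begin{equation}\label{class}
\inf b>0,\qquad b-1\in L^\infty(0,T;\B^s),\qquad(\nabla b,u)\in L^\infty(0,T;\B^{s-1})\cap L^1(0,T;\B^{s+1}).
\end{equation}
Then there are $\ep_0,C>0$ with the following properties.

\emph{(i)} If $\ep+X^\ep(U_0^\ep-U_0)\le\ep_0$, then \eqref{sys} has a unique regular solution $U^\ep$ on $[0,T)$ with data $U_0^\ep$, and $E^\ep[U^\ep]([0,T))\le C$.

\emph{(ii)} If $X^\ep(U_0^\ep-U_0)\to0$ as $\ep\to0$, then for all $2<r\le\infty$ and $1\le q<\infty$,
\begin{equation}\label{conv}
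\big\|\big(\nabla(b^\ep-b^*),\PP(\vr^\ep u^\ep-\vr^*u^*)\big)\big\|_{L^\infty(0,T;\B^{\frac dr-1}_{r,1})}
+\big\|(u^\ep-u^*,\Gamma p^\ep)\big\|_{L^q(0,T;\B^{\frac dr-1+\frac2q}_{r,1})}\longrightarrow0 .
\end{equation}
\end{Theorem}

In cases (a) and (c) below, no assumption on the limit flow is left.

\begin{Corollary}\label{cor}
Under \eqref{data}, conclusions \emph{(i)} and \emph{(ii)} hold with $T=\infty$ in each of the following cases.

\emph{(a)} $d=2$ and $b_0=1$.

\emph{(b)} $d\ge3$, $b_0=1$, and the incompressible Navier--Stokes flow $v$ issued from $\PP u_0$ is global, with $\nabla v\in L^1(0,\infty;L^\infty)$.

\emph{(c)} $d\ge2$, $b_0>0$ is radial, $b_0-1\in C_c^\infty$, and $u_0/b_0$ is a gradient. Neither $u_0$ nor $p_0$ needs to be radial.
\end{Corollary}

The condition $\sigma>0$ in the plane cannot be dropped.

\begin{Theorem}\label{sharp}
Let $d=2$ and $\sigma=0$. There are divergence-free fields $u_0\in\B^0$ of arbitrarily small norm such that, for every $\ep$ and every $T>0$, system \eqref{sys} has no regular solution on $[0,T)$ with data $(1,u_0,0)$.
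\end{Theorem}

Ill-posedness in critical spaces for $d=2$ was discovered by Iwabuchi and Ogawa \cite{IO}. Theorem \ref{sharp} is a non-existence form of this phenomenon in our class.

\begin{Remark}
In \cite{L} one has $\gamma=2$, $d\ge3$, $a_0\in\B^{s-1}\cap\B^s$ and $\vartheta_0\in\B^{s-2}\cap\B^{s-1}$. In our variables those data are
\[
U_0^\ep=\big((1+\ep a_0)^{-1},\,u_0,\,a_0+\vartheta_0+\ep a_0\vartheta_0\big),
\]
and they converge to $(1,u_0,a_0+\vartheta_0)$. Hence case (b) gives the global existence and the convergence in critical norms of \cite[Theorem 1.1]{L}. It does so without the condition $\vartheta_0\in\B^{s-2}$, without any hypothesis on the limiting temperature fluctuation, and for all $r>2$ and $q<\infty$. Even for $b_0=1$, part (i) covers all temperature profiles in a ball whose radius does not depend on $\ep$.
\end{Remark}

\begin{Remark}
The condition $b_0-1\in L^{(d+1)/2}$ replaces the pointwise decay assumed in \cite{MS,A}. It concerns only the reference profile, not $U_0^\ep$, and serves to exclude trapped sound. We do not know whether it is necessary. We do not prove rates of convergence or study the fluctuation $(\theta^\ep-1)/\ep$; for the data of the previous remark, see \cite{L}. Nor do we settle the global solvability of \eqref{lim} for general large $b_0$ in the plane.
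\end{Remark}

The proof has two parts. The commutator of $\ep^{-1}b\nabla$ with a Fourier cut-off is of size $1/\ep$, so we localize in the spectrum of $A(t)=-\Div(b(t)\nabla)$ instead. The principal part of the system for $(\Delta b,\Div u,p)$ is a matrix function of $A(t)$, and the commutator of the spectral cut-offs with the transport operator is harmless. This bounds $E^\ep$ in terms of norms built on $L^r$, $r>2$. We then show by compactness that these norms converge to those of the limit flow.

Controlling a large energy by $L^r$ norms follows \cite{D2,F,L}. Deducing local decay of sound from the absence of eigenvalues is the idea of \cite{MS}; see also \cite{Fe}. Our weights are a form of the frequency envelopes of \cite{T}, and the use of the total energy for uniqueness comes from \cite{CD}.

Section \ref{s2} collects the tools and Section \ref{s3} the linear estimates. Section \ref{s4} introduces the functionals and studies the limit system. Section \ref{s5} contains the a priori estimates, and Section \ref{s6} the proofs of the main results. We write $f\les g$ for $f\le Cg$, and $\langle x\rangle=(1+x^2)^{1/2}$.

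\section{Preliminaries}\label{s2}

\subsection{Function spaces}

We follow \cite{BCD}. Let $\varphi\ge0$ be smooth and supported in $[\frac34,\frac83]$, with $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi>0$. Put $\Lambda=\sqrt{-\Delta}$, $\De_j=\varphi(2^{-j}\Lambda)$ and $\|f\|_{\B^\tau_{r,1}}=\sum_j2^{j\tau}\|\De_jf\|_{L^r}$. With $\sigma$ as in Theorem \ref{main}, we fix $\alpha,r,\beta$ until the last step of its proof by
\[
\alpha=\tfrac1{10}\min\{1,d-2+\sigma\},\qquad \frac dr=s-\alpha,\qquad\beta=s-2\alpha,
\]
and we write $|f|_r=\|f\|_{\B^{d/r}_{r,1}}$. The space $\B^{d/r}_{r,1}$ is an algebra of continuous functions vanishing at infinity. It contains $\B^s$, it is stable under smooth composition, and $C_c^\infty$ is dense in it. Also $\B^{s-1}\subset L^d$.

A \emph{weight} is a sequence $\omega_j\ge1$, $j\in\mathbb Z$, with $2^{-\alpha}\le\omega_{j+1}/\omega_j\le2^\alpha$. It is an \emph{envelope} if $\omega_j\to\infty$ as $|j|\to\infty$. A bounded subset of $\ell^1(\mathbb Z)$ has uniformly small tails if and only if it is bounded in $\ell^1(\omega)$ for some envelope. Given a weight, set
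\[
\|f\|=\sum_jm_j\|\De_jf\|_{L^2},\qquad m_j=\omega_j2^{j(s-1)}\langle\ep2^j\rangle^\sigma .
\]
Estimates for this norm will be uniform in $\omega$ and $\ep$. In this section we allow $\ep=0$, so $\B^{s-1}$ is a special case. Note that $|f|_r\les\|\nabla f\|$.

A positive sequence $n_j$ \emph{has slopes in} an open interval if $\log_2(n_{j+1}/n_j)$ stays in a fixed compact subset of it. Since $\sigma+3\alpha<1$ and $3\alpha<d-2+\sigma$,
\begin{equation}\label{slopes}
\begin{aligned}
m_j,\ \ m_j\langle\ep2^j\rangle^{-1}&\quad\text{have slopes in }(-\beta,\beta),\\
2^{-j}m_j&\quad\text{has slopes in }(-\beta-1,\beta),\\
2^jm_j,\ \ 2^jm_j\langle\ep2^j\rangle^{-2}&\quad\text{have slopes in }(-\beta-1,\beta+1).
\end{aligned}
\end{equation}
By Schur's test, an operator $\mathcal T$ with $\|\De_j\mathcal T\De_l\|_{L^2\to L^2}\les2^{-\tau|j-l|}$ is bounded for the $\ell^1$ and $\ell^2$ norms of $(n_j\|\De_jf\|_{L^2})_j$ whenever $n_j$ has slopes in $(-\tau,\tau)$.

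\subsection{Analytical tools in Besov spaces}

\begin{Lemma}\label{prod}
We have $\|\De_j(f\De_lg)\|_{L^2}\les2^{-\frac dr|j-l|}|f|_r\|g\|_{L^2}$. Consequently
\[
\|fg\|\les|f|_r\|g\|,\qquad\|\Gamma(fg)\|\les|f|_r\|\Gamma g\|,\qquad\|fg\|_{\dot H^\tau}\les|f|_r\|g\|_{\dot H^\tau}\quad(|\tau|\le\beta).
\]
\end{Lemma}

\begin{proof}
For $|j-l|\le4$ use $\|f\|_{L^\infty}\les|f|_r$. For $j>l+4$ only the blocks $\De_if$ with $|i-j|\le3$ contribute, and the inequalities of H\"older and Bernstein give $\|\De_if\De_lg\|_{L^2}\les\|\De_if\|_{L^r}2^{ld/r}\|g\|_{L^2}$. The case $j<l-4$ follows by duality.
\end{proof}

Let $\cK=\cK(c_0,K,N)$ be the set of functions $b\in1+\B^{d/r}_{r,1}$ such that
\[
b\ge c_0>0,\qquad|b-1|_r\le K,\qquad\sum_{|j|>N}2^{jd/r}\|\De_jb\|_{L^r}\le\eta_*c_0,
\]
where $\eta_*=\eta_*(d,\sigma)>0$ is fixed in the next proof. On $\cK$ we have $|1/b-1|_r\le C$. The set $\cK$ is invariant under translations, and also under $\Gamma^2$, which is convolution with a probability measure. From now on constants may depend on $c_0,K,N$.

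For $f\in L^2(\R^d;\R^d)$, let $\Pi_bf\in L^2$ be the gradient field with $\Div(b\,\Pi_bf)=\Div f$.

\begin{Lemma}\label{ell}
For $b\in\cK$, the operator $\Pi_b$ is uniformly bounded on $\dot H^\tau$, $|\tau|\le\beta$, and for the norm $\|\cdot\|$. Moreover
\begin{equation}\label{divcurl}
\|y\|\les\|\QQ y\|+\|\PP(y/b)\| .
\end{equation}
\end{Lemma}

\begin{proof}
The operator $\Pi_b$ is bounded and self-adjoint on $L^2$. By duality and interpolation, the Sobolev bounds reduce to $\tau=\beta$. Take $L'>L>N+10$ and $\mathsf M=\sum_jn_j\De_j$, where
\[
n_j=2^{\beta(j+L)}\ \ (j\le-L),\qquad n_j=1\ \ (|j|\le L),\qquad n_j=2^{\beta(\min\{j,L'\}-L)}\ \ (j\ge L).
\]
Let $F=\Pi_bf$. Since $\Div(b\mathsf MF)=\Div(\mathsf Mf-[\mathsf M,b]F)$ and $\mathsf MF\in L^2$ is a gradient,
\[
c_0\|\mathsf MF\|_{L^2}\le\|\mathsf Mf\|_{L^2}+\|[\mathsf M,b]F\|_{L^2}.
\]
Write $b=1+b_1+b_2$ with $b_1=\sum_{|j|\le N}\De_jb$. As $\beta<d/r$, Lemma \ref{prod} and Schur's test give $\|[\mathsf M,b_2]F\|_{L^2}\le C(d,\sigma)\eta_*c_0\|\mathsf MF\|_{L^2}$. We fix $\eta_*$ so that $C(d,\sigma)\eta_*\le\frac14$.

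Next, $[\mathsf M,b_1]=[\mathsf M_+,b_1]+\mathsf M_-b_1-b_1\mathsf M_-$, where $\mathsf M_\pm=\sum_{\pm j>L}(n_j-1)\De_j$. Put $F^-=\sum_{j<-L}\De_jF$. The bound $\|[\De_j,b_1]\|_{L^2\to L^2}\les2^{-j}\|\nabla b_1\|_{L^\infty}$ and Bernstein's inequality give
\begin{gather*}
\|[\mathsf M_+,b_1]F\|_{L^2}\les2^{-L}\|\nabla b_1\|_{L^\infty}\|\mathsf MF\|_{L^2},\\
\|b_1\mathsf M_-F\|_{L^2}+\|b_1F^-\|_{L^2}\les\|b_1\|_{L^r}\sum_{j<-L}2^{jd/r}\|\De_jF\|_{L^2}\les2^{-Ld/r}\|b_1\|_{L^r}\|\mathsf MF\|_{L^2},\\
\|\mathsf M_-(b_1(F-F^-))\|_{L^2}\les2^{-Ld/r}\|b_1\|_{L^r}\|\mathsf MF\|_{L^2}.
\end{gather*}
For $L=L(c_0,K,N)$ large we obtain $c_0\|\mathsf MF\|_{L^2}\le2\|\mathsf Mf\|_{L^2}$. Letting $L'\to\infty$ proves the $\dot H^\beta$ bound.

The bounds for $\tau=\pm\beta$ give $\|\De_j\Pi_b\De_l\|_{L^2\to L^2}\les2^{-\beta|j-l|}$, hence the bound for $\|\cdot\|$. Finally, if $w=\PP(y/b)$, then $y=bw+b\,\Pi_b(\QQ y-bw)$. This proves \eqref{divcurl}, first for $y\in L^2$ and then by density.
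\end{proof}

We shall use the following known results. A \emph{smooth solution} of \eqref{sys} is one with $b>0$ and $(b-1,u,p)\in C^1_tH^\infty_x$.

\begin{Lemma}\label{known}
\emph{(i) \cite[Chapter 2]{BCD}.} If $-s<\tau\le s$, then $\sum_j2^{j\tau}\|[\De_j,v\cdot\nabla]f\|_{L^2}\les\|\nabla v\|_{\B^s}\|f\|_{\B^\tau}$.

\emph{(ii) (Strichartz; \cite[Chapter 8]{BCD}).} For $d\ge2$, $\|e^{\pm i\tau\Lambda}\De_jf\|_{L^6_\tau(\R;L^\infty)}\le C_j\|\De_jf\|_{L^2}$.

\emph{(iii) (Koch--Tataru \cite{KT}).} If $d\ge2$ and $Q\in L^{(d+1)/2}(\R^d)$, then $-\Delta+Q$ has no positive eigenvalue.

\emph{(iv) (Wiener; \cite{RS}).} If $H$ is self-adjoint and has no eigenvalue, then $\frac1L\int_0^L|\langle e^{i\tau H}f,f\rangle|\,d\tau\to0$ as $L\to\infty$, for every $f$.

\emph{(v) \cite{VH,K}.} If $(b-1,u,p)(0)\in H^\infty$ and $\inf b(0)>0$, then \eqref{sys} has a maximal smooth solution on some $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|1/b\|_{L^\infty}$ or some Sobolev norm of $(b-1,u,p)$ is unbounded.
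\end{Lemma}

Part (v) is the classical theory for a transport equation, here for $b$, coupled to a strongly parabolic system, here for $(u,\theta)$. It needs no sign condition on $\theta$. From (iv) and the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\sup_{\|g\|_{L^2}\le1}\frac1L\int_0^L|\langle g,e^{\pm i\tau H}f\rangle|\,d\tau\le\Big(\frac1{L^2}\int_0^L\!\!\int_0^L|\langle e^{i(\tau-\tau')H}f,f\rangle|\,d\tau d\tau'\Big)^{1/2}\longrightarrow0 .
\end{equation}
We also record an identity. For a vector field $u$, put $\Omega_{ij}=\p_ju_i-\p_iu_j$, so that $(\Delta\PP u)_i=\p_j\Omega_{ij}$. By antisymmetry, for any scalar $f$,
\begin{equation}\label{anti}
\Div(f\Delta\PP u)=-\Div(\Omega\nabla f).
\end{equation}

\section{Linear estimates}\label{s3}

For $b\in\cK$, the operator $A=A_b=-\Div(b\nabla)$ is self-adjoint, nonnegative and injective on $L^2$. Put $\Phi_j=\varphi(2^{-j}\sqrt A)$ and $\widetilde\Phi_j=\Phi_{j-1}+\Phi_j+\Phi_{j+1}$.

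\begin{Lemma}\label{LP}
For $|\tau|\le\beta+1$ we have $\|\Phi_jf\|_{\dot H^\tau}\les2^{j\tau}\|f\|_{L^2}$. If $n_j$ has slopes in $(-\beta-1,\beta+1)$, then $\sum n_j\|\Phi_jf\|_{L^2}\approx\sum n_j\|\De_jf\|_{L^2}$ for $f\in L^2$.
\end{Lemma}

\begin{proof}
We claim that $\|A^{\tau/2}f\|_{L^2}\approx\|f\|_{\dot H^\tau}$ for $|\tau|\le\beta+1$. This is clear for $\tau=1$, and follows for $|\tau|\le1$ by interpolation and duality. For $1\le\tau\le\beta+1$, Lemmas \ref{prod} and \ref{ell} and the identity $\nabla f=\Pi_b\QQ(b\nabla f)$ give
\[
\|Af\|_{\dot H^{\tau-2}}=\|\QQ(b\nabla f)\|_{\dot H^{\tau-1}}\approx\|f\|_{\dot H^\tau}.
\]
So the claim passes from $\tau-2$ to $\tau$. Duality gives the remaining negative $\tau$, and the first assertion follows. It implies $\|\De_l\Phi_j\|_{L^2\to L^2}\les2^{-(\beta+1)|j-l|}$, and the same for the adjoint. Schur's test gives the second assertion.
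\end{proof}

In the rest of this section, $I$ is an interval with initial time $t_0$, and
\[
b-1,\ u\in C^1(I;H^\infty),\qquad D_tb=b\Div u,\qquad b(t)\in\cK .
\]
All unknowns belong to $C^1(I;H^\infty)$. The operators $A$ and $\Phi_j$ now depend on $t$. Set
\[
\cD f=\p_tf+\Div(uf),\qquad a_{jl}=2^{-\beta|j-l|-(l-j)_+}.
\]
Observe that $\sum_jn_ja_{jl}\les n_l$ if $n_j$ has slopes in $(-\beta-1,\beta)$.

\begin{Lemma}\label{comm}
Let $\psi$ range over a bounded set of $C^\infty$ functions supported in $[\frac34,\frac83]$. Then
\[
\big\|\widetilde\Phi_j[\cD,\psi(2^{-j}\sqrt A)]f\big\|_{L^2}\les|\nabla u|_r\sum_la_{jl}\|\Phi_lf\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
For a vector field $F$ one has
\begin{equation}\label{Ddiv}
\cD\Div F=\Div\big(D_tF+F\Div u-F\cdot\nabla u\big).
\end{equation}
Taking $F=b\nabla f$ and using the equation for $b$, we get
\[
[\cD,A]f=-A(f\Div u)-\Div(b\,\mathbb B\nabla f),\qquad\mathbb B=2\big((\Div u)\mathbb I-\mathbb Du\big).
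\]
Multiplication by $\Div u$ or $b\mathbb B$ has norm $\les|\nabla u|_r$ on $\dot H^{\pm\beta}$. Hence Lemma \ref{LP} gives
\[
\|\widetilde\Phi_j[\cD,A]\widetilde\Phi_l\|_{L^2\to L^2}\les|\nabla u|_r(4^j+2^{j+l})2^{-\beta|j-l|}.
\]
Let $R(\zeta)=(4^{-j}A-\zeta)^{-1}$, and let $\tilde\psi$ be a compactly supported almost analytic extension of $\psi(\sqrt{\cdot}\,)$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} reads $\psi(2^{-j}\sqrt A)=\frac1\pi\int_{\mathbb C}\bar\p\tilde\psi\,R(\zeta)\,d^2\zeta$. The resolvent preserves $C^1(I;H^\infty)$, with bounds polynomial in $|\operatorname{Im}\zeta|^{-1}$. Therefore
\[
[\cD,\psi(2^{-j}\sqrt A)]=-\frac{4^{-j}}\pi\int_{\mathbb C}\bar\p\tilde\psi\;R(\zeta)[\cD,A]R(\zeta)\,d^2\zeta .
\]
On the support of $\tilde\psi$ we have $\|R(\zeta)\widetilde\Phi_l\|_{L^2\to L^2}\les|\operatorname{Im}\zeta|^{-1}4^{-(l-j)_+}$. Insert $f=\sum_l\widetilde\Phi_l\Phi_lf$, and note that $4^{-\max\{j,l\}}(4^j+2^{j+l})\les2^{-(l-j)_+}$.
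\end{proof}

\begin{Lemma}\label{lin}
\emph{(i)} If $\cD w+\mu Aw=F$, then
\[
\|w(t)\|+\int_{t_0}^t\|Aw\|\les\|w(t_0)\|+\int_{t_0}^t\big(\|F\|+|\nabla u|_r\|w\|\big).
\]
\emph{(ii)} Suppose that
\begin{equation}\label{linsys}
\left\{\begin{aligned}
&\cD z+A\delta=F_1,\\
&\cD\delta+\nu A\delta-\ep^{-1}Ap=F_2,\\
&\cD p+\gamma\ep^{-1}(\delta-kz)+\gamma kAp=F_3 .
\end{aligned}\right.
\end{equation}
Then $\mathsf X=\|\Lambda^{-1}(z,\delta)\|+\|\Gamma p\|$ satisfies
\[
\mathsf X(t)+\int_{t_0}^t\|(\Gamma^2\nabla z,\nabla\delta,\Gamma Ap)\|\les\mathsf X(t_0)+\int_{t_0}^t\big(\|\Lambda^{-1}(F_1,F_2)\|+\|\Gamma F_3\|+|\nabla u|_r\mathsf X\big).
\]
\end{Lemma}

\begin{proof}
We have $2\operatorname{Re}\langle\cD Z,Z\rangle=\frac d{dt}\|Z\|_{L^2}^2+\int|Z|^2\Div u$. Suppose $\cD f+cAf=F$ with a constant $c>0$. Taking $Z=\Phi_jf=\widetilde\Phi_jZ$ and using Lemma \ref{comm}, we find
\begin{equation}\label{scalar}
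\|\Phi_jf(t)\|_{L^2}+4^j\int_{t_0}^t\|\Phi_jf\|_{L^2}\les\|\Phi_jf(t_0)\|_{L^2}+\int_{t_0}^t\Big(\|\Phi_jF\|_{L^2}+|\nabla u|_r\sum_la_{jl}\|\Phi_lf\|_{L^2}\Big).
\end{equation}
Summing against $m_j$ proves (i).

For (ii), replace $A$ by a number $\xi^2>0$ and put $h=\ep\xi$. In the variables $(z,\delta,\xi p)$ the matrix of \eqref{linsys} is $\xi^2\mathsf N(h)$, where
\[
\mathsf N=\begin{pmatrix}0&1&0\\0&\nu&-1/h\\-\gamma k/h&\gamma/h&\gamma k\end{pmatrix},\qquad
\det(x-\mathsf N)=x(x-\nu)(x-\gamma k)+\frac{\gamma(x-k)}{h^2}.
\]
We construct a symmetrizer in three regimes. Below, $\operatorname{Re}$ denotes the Hermitian part of a matrix.

\emph{Middle frequencies.} Since $\nu+\gamma k>k$, the Routh--Hurwitz criterion shows that all eigenvalues of $\mathsf N$ have positive real part. The matrix $S=(\int_0^\infty e^{-\tau\mathsf N^*}e^{-\tau\mathsf N}d\tau)^{1/2}$ is smooth in $h$, and $\operatorname{Re}(S\mathsf NS^{-1})\ge c>0$ on compact subsets of $(0,\infty)$.

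\emph{Low frequencies.} The matrix $h\mathsf N$ is affine in $h$, and at $h=0$ it has the simple eigenvalues $0,\pm i\sqrt\gamma$. So for small $h$ it is diagonalized by a matrix $S$ which is smooth and invertible up to $h=0$. One eigenvalue of $\mathsf N$ tends to $k$. By the trace, the common real part of the other two tends to $(\nu+(\gamma-1)k)/2$. Again $\operatorname{Re}(S\mathsf NS^{-1})\ge c$.

\emph{High frequencies.} In the variables $(z,\delta,p/\ep)$, the matrix $\mathsf N$ becomes affine in $h^{-2}$, with eigenvalues $0,\nu,\gamma k$ at $h=\infty$. The small eigenvalue is simple and equals $(\nu h^2)^{-1}+O(h^{-4})$. We split it off by a conjugation that is smooth in $h^{-2}$, and treat the remaining $2\times2$ block as in the first regime. This gives the lower bound $ch^{-2}$.

Now put $\pi_j=2^j\langle\ep2^j\rangle^{-1}$ and $Y_j=(z,\delta,\pi_jp)$, and let $\mathbb M_j(\xi)$ be the matrix of \eqref{linsys} in the variable $Y_j$. Choosing the regime according to the size of $\ep2^j$, we obtain matrices $S_j(\xi)$, $2^{j-1}\le\xi\le2^{j+2}$, with
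\[
\operatorname{Re}\,(S_j\mathbb M_jS_j^{-1})\ge c\pi_j^2 .
\]
The matrices $S_j^{\pm1}$ and their derivatives with respect to $2^{-j}\xi$ are bounded uniformly in $j$ and $\ep$. Apply the energy identity to $Z=\Phi_jS_j(\sqrt A)Y_j$. The spectral theorem and Lemma \ref{comm} give
\[
\|\Phi_jY_j(t)\|_{L^2}+\pi_j^2\int_{t_0}^t\|\Phi_jY_j\|_{L^2}\les\mathcal N_j,
\]
where
\[
\mathcal N_j=\|\Phi_jY_j(t_0)\|_{L^2}+\int_{t_0}^t\Big(\|\Phi_j(F_1,F_2,\pi_jF_3)\|_{L^2}+|\nabla u|_r\sum_la_{jl}\|\Phi_lY_j\|_{L^2}\Big).
\]
We also have $4^j\int\|\Phi_j(\delta,\pi_jp)\|_{L^2}\les\mathcal N_j$. If $\ep2^j\le1$, this is contained in the last estimate. Otherwise $\pi_j\approx1/\ep$, and \eqref{scalar} for the third and then the second equation gives
\[
4^j\pi_j\!\int\|\Phi_jp\|_{L^2}\les\mathcal N_j+\pi_j^2\!\int\|\Phi_j(z,\delta)\|_{L^2}\les\mathcal N_j,\qquad
4^j\!\int\|\Phi_j\delta\|_{L^2}\les\mathcal N_j+4^j\pi_j\!\int\|\Phi_jp\|_{L^2}\les\mathcal N_j .
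\]
Multiply by $2^{-j}m_j$, sum, and use \eqref{slopes} and Lemma \ref{LP}.
\end{proof}

\section{The energy functional $E_\omega$ and the quantity $M^\ep$}\label{s4}

\begin{Definition}
For $U=(b,u,p)$ and a weight $\omega$, set
\begin{gather*}
X_\omega=\|(\nabla b,u,\Gamma p)\|,\qquad D_\omega=\|\nabla^2(\Gamma^2\nabla b,u,\Gamma p)\|,\qquad E_\omega(I)=\sup_IX_\omega+\int_ID_\omega,\\
V=(\Gamma\nabla b,u,\Gamma p),\qquad W=|V|_r^2+|\nabla u|_r+|\Gamma\nabla p|_r .
\end{gather*}
With $V^*=(\nabla b^*,u^*,0)$, the distance to the limit flow is measured by
\begin{align*}
M^\ep[U](I)={}&\big\|\big(\nabla(b-b^*),\PP(\vr u-\vr^*u^*)\big)\big\|_{L^\infty(I;\B^{d/r-1}_{r,1})}\\
&+\|V-V^*\|_{L^2(I;\B^{d/r}_{r,1})}+\|(u-u^*,\Gamma p)\|_{L^1(I;\B^{d/r+1}_{r,1})}.
\end{align*}
\end{Definition}

For $\omega\equiv1$, the quantities $X_1,D_1,E_1$ are equivalent to $X^\ep,D^\ep,E^\ep$. By the Cauchy--Schwarz inequality,
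\begin{equation}\label{interp}
\|\nabla V\|^2\les X_\omega D_\omega,\qquad W\les(1+X_1)D_1 .
\end{equation}
To use $M^\ep$ we need some properties of the limit system.

\begin{Proposition}\label{limit}
Solutions of \eqref{lim} in the class \eqref{class} are unique and satisfy $\p_t(\nabla b,u)\in L^1(0,T;\B^{s-1})$. In particular $(\nabla b,u)$ has relatively compact range in $\B^{s-1}$, and it tends to $0$ as $t\to\infty$ if $T=\infty$.
\end{Proposition}

\begin{proof}
We have $\p_tb=kb\Delta b-u\cdot\nabla b\in L^1\B^s$. So the range of $b-1$ is relatively compact in $\B^s$, and $b(t)$ stays in some $\cK$. As in \cite{DL}, we use $v=\PP u=u-k\nabla b$. Since $\vr\nabla b$ is a gradient, $\PP(\vr v)=\PP(\vr u)$, and the time derivative of this field lies in $L^1\B^{s-1}$.

The operator $T_bf=b(f-\Pi_b(bf))$ annihilates gradients, and $v=T_b\PP(\vr v)$. By Lemma \ref{ell} and the identity $\Pi_{b_1}-\Pi_{b_2}=\Pi_{b_1}(b_2-b_1)\Pi_{b_2}$, both $\Pi_b$ and $T_b$ are bounded on $\B^{s-1}$ and Lipschitz in $b\in\cK$ for $|\cdot|_r$. Thus $v$ is absolutely continuous, and \eqref{anti} gives
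\begin{align*}
\p_tv-\mu b\Delta v&=\mu b\,\Pi_b(\Omega\nabla b)+T_b\big(v\Div(\vr u)-\Div(\vr u\otimes u)\big),\\
\p_t\nabla b-kb\Delta\nabla b&=k\Delta b\nabla b-\nabla(u\cdot\nabla b).
\end{align*}
Put $Z=(\nabla b,v)$. The right-hand sides are obtained by applying bounded operators, Lipschitz in $b$, to $Z\otimes\nabla Z$ and $Z\otimes Z\otimes Z$. Hence $\p_tZ\in L^1\B^{s-1}$. If $T=\infty$, the limit of $Z$ vanishes because $Z\in L^1\B^{s+1}$.

Let $Z_1,Z_2$ be two solutions with the same data, and $Z'=Z_1-Z_2$. The $L^2$ estimate for $\De_jZ'$, together with Lemmas \ref{prod} and \ref{known}(i), gives
\[
\|Z'(t)\|_{\B^{s-1}}+\int_0^t\|Z'\|_{\B^{s+1}}\les\int_0^t\Big(\|(Z_1,Z_2)\|_{\B^{s+1}}\|Z'\|_{\B^{s-1}}+\|(Z_1,Z_2)\|_{\B^s}\|Z'\|_{\B^s}\Big).
\]
Interpolation and Gronwall's lemma show that $Z'=0$.
\end{proof}

Since $b^*$ has relatively compact range, we can fix $\cK$ and $\eta_1>0$ such that, for $I\subset[0,T)$,
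\begin{equation}\label{boot}
M^\ep[U](I)\le\eta_1\quad\Longrightarrow\quad b(t)\in\cK\ \text{ on } I,\qquad\int_IW\le C .
\end{equation}

\begin{Proposition}\label{noeig}
Let $T<\infty$. Suppose that $(b,u)$ is in the class \eqref{class}, satisfies the first line of \eqref{lim}, and has $b(0)-1\in L^{(d+1)/2}$. Then $A_{b(t)}$ has no eigenvalue, for almost every $t$.
\end{Proposition}

\begin{proof}
Put $q=(d+1)/2$. As above, $\vr-1\in C([0,T];\B^s)$, and
\[
\p_t\vr+\PP u\cdot\nabla\vr=k\Delta\log\vr .
\]
If $F\ge0$ is smooth, convex and vanishes near $1$, then $F(\vr)$ has compact support and $\int F(\vr)\,dx$ is nonincreasing. Approximating $|\vr-1|^q$ from below, we get $b-1\in L^\infty L^q$.

Since $(\nabla b,u)\in L^\infty L^d\cap L^2L^\infty$, the functions $|\nabla b|^2$ and $u\cdot\nabla b$ lie in $L^q((0,T)\times\R^d)$. Next, $\nabla^2b(t)\in L^q$ for almost every $t$. For $d\ge3$ this follows from $\B^{s-2}\cap\B^s\subset L^q$. For $d=2$ we have $\p_tb,\nabla^2b\in L^2_{t,x}$. We apply the interior $L^q$ estimate \cite[Chapter IV]{LSU} to $\p_tb-kb\Delta b=-u\cdot\nabla b$, whose coefficient is uniformly continuous, and sum over unit balls.

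Finally, if $A_{b(t)}\phi=\zeta\phi$ with $\zeta>0$, then $f=\sqrt b\,\phi$ solves
\[
-\Delta f+Qf=\zeta f,\qquad Q=\frac{\Delta\sqrt b}{\sqrt b}+\zeta\Big(1-\frac1b\Big)\in L^q .
\]
By Lemma \ref{known}(iii), $f=0$.
\end{proof}

\section{A priori estimates}\label{s5}

\subsection{Estimates uniform in the Mach number}

\begin{Lemma}\label{apriori}
Let $U$ be a smooth solution on an interval $I$ with initial time $t_0$. Suppose that $b(t)\in\cK$ on $I$ and $X_\omega(t_0)<\infty$. Then
\[
E_\omega(I)\le CX_\omega(t_0)\exp\Big(C\int_IW\Big),
\]
with $C$ independent of $\ep$, $\omega$ and $I$.
\end{Lemma}

\begin{proof}
We drop the index $\omega$. The time derivatives of $u$ and $p$ are sums of $L^1$ functions and derivatives of $L^2$ functions, so their blocks are $O(2^j)$ in $L^2$ as $j\to-\infty$. Hence $X$ and $D$ are finite and continuous. Put
\[
\cR=WX+\sqrt{WXD}.
\]
We use Lemma \ref{prod} and \eqref{interp} throughout. Split $p=p^l+p^h$ with $p^l=\sum_{\ep2^j\le1}\De_jp$. Then
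\[
|p^l|_r^2+|\nabla p^l|_r+\ep^{-1}|p^h|_r\les W,\qquad\|\nabla p^l\|\les\sqrt{XD},\qquad\ep^{-1}\|\nabla p^h\|\les\|\Gamma\nabla^2p\| .
\]

\emph{Step 1. The compressible part.} By \eqref{Ddiv} and \eqref{anti}, $(z,\delta,p)=(\Delta b,\Div u,p)$ solves \eqref{linsys} with
\begin{gather*}
F_1=\Div(\mathbb B\nabla b),\qquad F_2=\Div(\delta u-u\cdot\nabla u-\mu\Omega\nabla b),\\
F_3=\gamma k\Div(p\nabla b)-(\gamma-1)p\delta+(\gamma-1)\ep\,\mathbb S:\nabla u .
\end{gather*}
Since $\ep\Gamma\nabla$ is bounded, we have
\begin{gather*}
\|\Lambda^{-1}(F_1,F_2)\|+\|\Gamma(p\delta)\|+\ep\|\Gamma(\mathbb S:\nabla u)\|\les|\nabla u|_rX,\\
\|\Gamma\Div(p^h\nabla b)\|+\|\Gamma(p^h\Delta b)\|\les\ep^{-1}|p^h|_r\|\nabla b\|,\\
\|\Gamma(\nabla p^l\cdot\nabla b)\|\les|\nabla p^l|_r\|\nabla b\|,\qquad\|\Gamma(p^l\Delta b)\|\les|p^l|_r\|\nabla V\| .
\end{gather*}
Therefore
\begin{equation}\label{sources}
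\|\Lambda^{-1}(F_1,F_2)\|+\|\Gamma F_3\|+\|\Gamma(\nabla b\cdot\nabla p)\|\les\cR .
\end{equation}
Also $\Delta p=-\vr(Ap+\nabla b\cdot\nabla p)$. With $D'=\|(\Gamma^2\nabla^3b,\nabla\delta,\Gamma\nabla^2p)\|$, Lemma \ref{lin}(ii) gives
\begin{equation}\label{compr}
\|(\nabla b,\QQ u,\Gamma p)(t)\|+\int_{t_0}^tD'\les X(t_0)+\int_{t_0}^t\cR .
\end{equation}

\emph{Step 2. The incompressible part.} The density is not smooth enough for a parabolic estimate on $\PP(\vr u)$, so we regularize it. Put
\[
\bar b=\Gamma^2b\in\cK,\qquad\bar\vr=1/\bar b,\qquad w=\PP(\bar\vr u),\qquad v=\PP u .
\]
From $b-\bar b=-\ep^2\Gamma^2\Delta b$ and $\p_t\bar b=\Gamma^2(b\delta-u\cdot\nabla b)$ we get
\begin{gather*}
|\nabla\bar\vr|_r+\ep^{-1}|b-\bar b|_r\les\sqrt W,\qquad|\nabla w|_r\les W,\\
\|(\nabla\bar\vr,\nabla(\bar\vr b),w)\|\les X,\qquad\|(\p_t\bar\vr,\Delta\bar\vr)\|\les\sqrt{XD}+\sqrt WX .
\end{gather*}
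Write $f\equiv g$ if $\|f-g\|\les\cR+D'$. Splitting $p$ and using $|b-\bar b|_r\les1$ for $p^h$, we see that $\ep^{-1}(b-\bar b)\nabla p\equiv0$. By \eqref{anti}, $\QQ(f\Delta v)\equiv0$ for $f=\bar\vr$ and for $f=\bar\vr b$. Since $\PP(\bar\vr b\nabla p)=\PP(\bar\vr(b-\bar b)\nabla p)$, it follows that
\begin{align*}
\p_tw&=\PP\Big(u\p_t\bar\vr-\bar\vr u\cdot\nabla u+\bar\vr b(\nu\nabla\delta+\mu\Delta v)-\ep^{-1}\bar\vr(b-\bar b)\nabla p\Big)\equiv\mu\bar\vr b\Delta v,\\
\Delta w&=\PP\big(\bar\vr\Delta v+\bar\vr\nabla\delta+2\nabla\bar\vr\cdot\nabla u+u\Delta\bar\vr\big)\equiv\bar\vr\Delta v .
\end{align*}
The terms $\nabla b\cdot\nabla w$, $u\cdot\nabla w$ and $\delta w$ have norm $\les WX$. Hence
\[
\cD w+\mu Aw\equiv0,\qquad\|\Delta v\|\les\|Aw\|+\cR+D'.
\]
Now combine Lemma \ref{lin}(i), \eqref{compr}, and \eqref{divcurl} for $\bar b$. This yields $X(t)+\int_{t_0}^tD\les X(t_0)+\int_{t_0}^t\cR$. Young's inequality and Gronwall's lemma complete the proof.
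\end{proof}

\subsection{Estimates for a fixed Mach number}

\begin{Lemma}\label{fixed}
\emph{(i)} Let $U$ be a smooth solution on $[0,T_1)$, $T_1<\infty$, with $b(t)\in\cK$ and $E_\omega([0,T_1))<\infty$ for some envelope. Then $T_{\max}>T_1$.

\emph{(ii)} Regular solutions of \eqref{sys} are unique.
\end{Lemma}

\begin{proof}
Here constants may depend on $\ep$. In both cases $\underline b=1+\sum_{j<J}\De_jb$ satisfies $|b-\underline b|_r\to0$ as $J\to\infty$, uniformly in time (on compact intervals in (ii)). Suppose $\p_tf-\underline b\cL f=F$ or $\p_tf-\gamma k\Delta(\underline bf)=F$. For $j\ge J+5$, the $L^2$ estimate gives
\begin{equation}\label{par}
\frac d{dt}\|\De_jf\|_{L^2}+c4^j\|\De_jf\|_{L^2}\le\|\De_jF\|_{L^2}+C_J2^j\sum_{|l-j|\le2}\|\De_lf\|_{L^2},
\end{equation}
with $c>0$ independent of large $J$. For $\cL$ one uses the form $\cL u=\nu\nabla\Div u+\mu\Div\Omega$. The frequencies $j<J+5$ are estimated by integrating the equation in time. We fix $J$ so large that the top order terms containing $b-\underline b$ are absorbed.

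(i) Let $B^\tau$ denote the nonhomogeneous space $B^\tau_{2,1}$, and take $\tau>3$. Bony's decomposition gives
\[
\|f_1f_2\|_{B^{\tau'}}+\|f_1\nabla f_2\|_{B^{\tau'-1}}\les\|f_1\|_{L^\infty}\|f_2\|_{B^{\tau'}}+\|f_2\|_{L^\infty}\|f_1\|_{B^{\tau'}}\qquad(\tau'>1).
\]
It also bounds the transport commutator for $b$ in $B^\tau$ by $\|\nabla u\|_{L^\infty}\|b-1\|_{B^\tau}+\|b\|_{L^\infty}\|u\|_{B^{\tau+1}}$. Put
\[
\mathsf Y=\|b-1\|_{B^\tau}+\|u\|_{B^{\tau-1}}+\|p\|_{B^{\tau-2}},\qquad g=1+\|u\|_{L^\infty}^2+\|(\nabla u,p)\|_{L^\infty}\in L^1(0,T_1).
\]
These estimates, \eqref{par} and interpolation yield
\begin{align*}
\|p(t)\|_{B^{\tau-2}}+\int_0^t\|p\|_{B^\tau}&\les\mathsf Y(0)+\int_0^tg\mathsf Y,\\
\|u(t)\|_{B^{\tau-1}}+\int_0^t\|u\|_{B^{\tau+1}}&\les\mathsf Y(0)+\int_0^t\big(g\mathsf Y+\|p\|_{B^\tau}\big),\\
\|b(t)-1\|_{B^\tau}&\les\mathsf Y(0)+\int_0^t\big(g\mathsf Y+\|u\|_{B^{\tau+1}}\big).
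\end{align*}
By Gronwall's lemma, $\mathsf Y$ is bounded for every $\tau$. Apply Lemma \ref{known}(v).

(ii) Put $c_1=(\gamma-1)\ep/2$ and $\mathsf e=p+c_1\vr|u|^2$. The total energy balance reads
\begin{equation}\label{energy}
\p_t\mathsf e-\gamma k\Delta(b\mathsf e)=\gamma k\Delta\Big(\frac b\ep-c_1|u|^2\Big)+\Div\Big(2c_1\mathbb Su-\frac\gamma\ep u-\gamma\mathsf eu+(\gamma-1)c_1\vr|u|^2u\Big).
\end{equation}
Let $\cB_i$ be the space with norm $\|\Gamma^{-i}f\|$, $\omega\equiv1$. By Lemma \ref{prod}, the algebra $\mathcal M=\R+\B^{d/r}_{r,1}\supset\cB_1$ acts on $\cB_0$ and on $\cB_{-1}$. Moreover $\cB_0\cdot\cB_0\subset\cB_{-1}$. To see this, write $f=\Gamma^2f+\Div F$ with $F=-\ep^2\Gamma^2\nabla f\in\cB_1$, and use $g\Div F=\Div(gF)-F\cdot\nabla g$. Locally in time, a regular solution satisfies
\[
(\nabla b,u)\in L^\infty\cB_0,\qquad(\nabla^2u,\nabla p)\in L^1\cB_0,\qquad u\in L^2\mathcal M,\qquad(\nabla u,\mathsf e)\in L^1\mathcal M .
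\]
Take two solutions with the same data, and denote differences by a prime. On $(0,t)$ put
\[
N_b=\|b'\|_{L^\infty\cB_0},\qquad N_u=\|u'\|_{L^\infty\cB_{-1}\cap L^1\cB_1},\qquad N_e=\|\mathsf e'\|_{L^\infty\cB_{-2}\cap L^1\cB_0},
\]
and let $\mathcal N$ be their sum. It is finite; for $N_b$ use $\p_tb\in L^2\cB_0$. Below, $o(1)\to0$ as $t\to0$.

In the equation for $\p_t\mathsf e'-\gamma k\Delta(b_1\mathsf e')$, the terms under $\Delta$ are multiples of $b'\mathsf e_2$, $b'$ and $(u_1+u_2)\cdot u'$. They are $o(1)\mathcal N$ in $L^1\cB_0$. The terms under $\Div$ are products of $u'$ or $b'u_i\in L^\infty\cB_{-1}$ with an element of $L^1\mathcal M$, and products of $\nabla u'$ or $\mathsf e'\in L^2\cB_{-1}$ with an element of $L^2\mathcal M$. They are $o(1)\mathcal N$ in $L^1\cB_{-1}$. So \eqref{par} gives $N_e\le o(1)\mathcal N$. From $p=\mathsf e-c_1\vr|u|^2$ we then get $\|p'\|_{L^1\cB_0}\le o(1)\mathcal N$. Next,
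\begin{align*}
\p_tu'-b_1\cL u'&=b'(\cL u_2-\ep^{-1}\nabla p_2)-\ep^{-1}b_1\nabla p'-u_1\cdot\nabla u'-u'\cdot\nabla u_2,\\
\p_tb'+u_1\cdot\nabla b'&=b'\Div u_1+b_2\Div u'-u'\cdot\nabla b_2 .
\end{align*}
The first right-hand side is $o(1)\mathcal N$ in $L^1\cB_{-1}$, so $N_u\le o(1)\mathcal N$. Lemma \ref{known}(i) gives $N_b\les N_u+o(1)\mathcal N$. Thus $\mathcal N=0$ for small $t$, and continuity in time gives uniqueness on the whole interval.
\end{proof}

\subsection{Convergence of the dyadic blocks}

\begin{Lemma}\label{blocks}
Assume the hypotheses of Theorem \ref{main}. Let $0<T_1<T$ and $\ep_n\to0$. Let $U^n$ be smooth solutions on $[0,T_1]$ with $b^n(t)\in\cK$, $X^{\ep_n}(U^n(0)-U_0)\to0$, and $E_\omega([0,T_1])\le C$ for a fixed envelope. Then for every $j$,
\begin{align}
\De_j\big(b^n-b^*,\PP(\vr^nu^n-\vr^*u^*)\big)&\to0\quad\text{in }L^\infty(0,T_1;L^\infty),\label{slow}\\
\De_j(u^n-u^*,p^n)&\to0\quad\text{in }L^1(0,T_1;L^\infty).\label{fast}
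\end{align}
\end{Lemma}

\begin{proof}
Put $e^n=\Div u^n-k\Delta b^n$. The equations give
\begin{equation}\label{ac}
\ep_n\p_t(\vr^nu^n)+\nabla p^n=\ep_nG^n,\qquad\ep_n\p_tp^n+\gamma e^n=\ep_nH^n,
\end{equation}
where $G=\cL u-\Div(\vr u\otimes u)$ and $H=F_3-\gamma kAp-\Div(up)$. By Lemma \ref{prod}, \eqref{interp} and \eqref{sources},
\begin{equation}\label{equi}
\|\De_j(G^n,H^n)\|_{L^1L^2}+\big\|\p_t\De_j\big(b^n,\PP(\vr^nu^n)\big)\big\|_{L^2L^2}\le C_j .
\end{equation}
Because $\omega$ is an envelope, a sequence bounded for $\|\cdot\|$ has uniformly small frequency tails in $\B^{s-1}\subset L^d$. Such a sequence is therefore relatively compact in $L^2_{\rm loc}$.

In Steps 1--3 we replace $U^n$ by $U^n(t,\cdot+x_n)$ for an arbitrary sequence $x_n$, and we extract subsequences freely. We may assume that $x_n\to x_\infty$ or $|x_n|\to\infty$.

\emph{Step 1. Weak limits.} By \eqref{equi} and Ascoli's theorem, $b^n\to b^\infty$ locally uniformly and $\PP(\vr^nu^n)$ converges in $C([0,T_1];L^2_{\rm loc})$. Also $u^n\rightharpoonup u^\infty$ in $L^2L^d$, so the limit of $\PP(\vr^nu^n)$ is $\PP(\vr^\infty u^\infty)$. By Fatou's lemma, $(b^\infty,u^\infty)$ is in the class \eqref{class} on $(0,T_1)$, and $b^\infty(t)\in\cK$. The mass equation passes to the limit, and \eqref{ac} gives $\Div u^\infty=k\Delta b^\infty$. The initial value $b^\infty(0)$ is $b_0(\cdot+x_\infty)$ or $1$. By Proposition \ref{noeig}, $A_{b^\infty(t)}$ has no eigenvalue for almost every $t$.

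\emph{Step 2. Local decay of sound.} Let $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. The functions $g_n(t)=|\langle p^n(t),f\rangle|+|\langle e^n(t),f\rangle|$ are uniformly bounded. We claim that
\begin{equation}\label{decay}
\int_0^{T_1}g_n\,dt\to0 .
\end{equation}
The function $t_0\mapsto\int_{t_0}^{t_0+\ep_nL}\|\De_j(G^n,H^n)\|_{L^2}dt$ has $L^1$ norm at most $C_j\ep_nL$. Along a subsequence it thus tends to $0$ for almost every $t_0$, for all $j$ and all $L\in\mathbb N$. Fix such a $t_0<T_1$ for which $A=A_{b_\circ}$, with $b_\circ=b^\infty(t_0)$, has no eigenvalue.

Fix $L$ and consider $(\vr^nu^n,p^n)(t_0+\ep_n\tau)$ for $0\le\tau\le L$. By \eqref{ac} and Ascoli's theorem, every subsequence has a further subsequence whose blocks converge locally uniformly. The limit $(\tilde m,\tilde p)$ is bounded in $L^\infty\B^{s-1}$ independently of $L$ and of the subsequence. It solves
\[
\p_\tau\tilde m+\nabla\tilde p=0,\qquad\p_\tau\tilde p+\gamma\tilde e=0,\qquad\tilde e=\Div(b_\circ\tilde m-k\nabla b_\circ),
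\]
and $g_n(t_0+\ep_n\tau)\to|\langle\tilde p,f\rangle|+|\langle\tilde e,f\rangle|$. Test the two equations with $b_\circ\nabla\Phi_jg$ and $\Phi_jg$, where $g\in L^2$. This is allowed, since these functions, as well as $\nabla\Phi_jg$ and $A\Phi_jg$, lie in $\dot H^{1-s}$ by Lemmas \ref{prod} and \ref{LP}. We obtain
\[
\p_\tau\Phi_j\tilde e=A\Phi_j\tilde p,\qquad\p_\tau\Phi_j\tilde p=-\gamma\Phi_j\tilde e,\qquad\|\Phi_j\tilde p\|_{L^2}+2^{-j}\|\Phi_j\tilde e\|_{L^2}\les2^{-j(s-1)}.
\]
Since $\|\widetilde\Phi_jf\|_{L^2}\les2^{-(\beta+1)|j|}$, the series $\sum_j\langle\Phi_j(\tilde p,\tilde e),f\rangle$ converges geometrically, with uniform constants. Each term is a sum of expressions $\langle g,e^{\pm i\tau\sqrt{\gamma A}}f\rangle$ with $g$ independent of $\tau$ and $\|g\|_{L^2}\le C_j$. Hence \eqref{wiener} gives
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1L\int_0^Lg_n(t_0+\ep_n\tau)\,d\tau=0 .
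\]
The integral of this average over $t_0\in(0,T_1-\ep_nL)$ differs from $\int_0^{T_1}g_n$ by $O(\ep_nL)$. Fatou's lemma and dominated convergence prove \eqref{decay}.

\emph{Step 3. Identification of the limit.} Apply \eqref{decay} to a countable dense family of $f$, and extract a subsequence converging for almost every $t$. For such $t$, every limit point $y\in\B^{s-1}$ of $u^n(t)$ in $L^2_{\rm loc}$ satisfies
\[
\Div y=\Div u^\infty(t),\qquad\PP(\vr^\infty(t)y)=\PP(\vr^\infty u^\infty)(t).
\]
By \eqref{divcurl}, $y=u^\infty(t)$. Dominated convergence gives $u^n\to u^\infty$ in $L^2(0,T_1;L^2_{\rm loc})$, so the momentum equation passes to the limit. By Proposition \ref{limit}, $(b^\infty,u^\infty)$ equals $(b^*,u^*)(t,\cdot+x_\infty)$ if $x_n\to x_\infty$, and equals $(1,0)$ if $|x_n|\to\infty$. In both cases it is also the local limit of $(b^*,u^*)(t,\cdot+x_n)$, uniformly in $t$. As $x_n$ was arbitrary, \eqref{slow} follows.

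We now return to the untranslated sequence. The choice $x_n=0$ gives $u^n\to u^*$ in $L^2L^2_{\rm loc}$. Interpolating \eqref{slow} with the $L^2$ bounds and using the envelope, we also get $\sup_t|\vr^n-\vr^*|_r\to0$.

\emph{Step 4. Dispersion at infinity.} Put
\[
R^n=(\vr^n-\vr^*)u^n+(\vr^*-1)(u^n-u^*).
\]
The first term tends to $0$ in $L^\infty\B^{s-1}$. In the second, approximate $\vr^*-1$ in $C([0,T_1];\B^{d/r}_{r,1})$ by a smooth compactly supported function. Lemma \ref{prod} and the local convergence of $u^n$ then show that $\De_jR^n\to0$ in $L^1L^2$.

The gradient field $y^n=\QQ(\vr^nu^n-\vr^*u^*)-k\nabla(b^n-b^*)$ satisfies $e^n=\Div(y^n-R^n)$. By \eqref{ac}, \eqref{equi} and Proposition \ref{limit},
\[
\ep_n\p_t\De_jy^n+\nabla\De_jp^n=f_1^n,\qquad\ep_n\p_t\De_jp^n+\gamma\Div\De_jy^n=f_2^n,\qquad f^n=(f^n_1,f^n_2)\to0\ \text{ in }L^1L^2 .
\]
Duhamel's formula, Lemma \ref{known}(ii) and Bernstein's inequality give
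\[
\frac1L\int_0^L\|\De_j(y^n,p^n)(t_0+\ep_n\tau)\|_{L^\infty}d\tau\le C_jL^{-1/6}+\frac{C_j}{\ep_n}\int_{t_0}^{t_0+\ep_nL}\|f^n\|_{L^2}dt .
\]
Integrating in $t_0$, we find $\|\De_j(y^n,p^n)\|_{L^1L^\infty}\le C_j(T_1L^{-1/6}+L\|f^n\|_{L^1L^2}+\ep_nL)$. Let $n\to\infty$ and then $L\to\infty$. Since
\[
u^n-u^*=\PP(\vr^nu^n-\vr^*u^*)+k\nabla(b^n-b^*)+y^n-R^n,
\]
this proves \eqref{fast}.
\end{proof}

\section{Proofs of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Improvement of the bootstrap bound.} Let $\ep_n\to0$, and let $U^n$ be smooth solutions on $I_n=[0,T_n)\subset[0,T)$. We claim that
\begin{equation}\label{claim}
X^{\ep_n}(U^n(0)-U_0)\to0\ \text{ and }\ M^{\ep_n}[U^n](I_n)\le\eta_1\quad\Longrightarrow\quad M^{\ep_n}[U^n](I_n)\to0 .
\end{equation}
It suffices to argue along a subsequence with $T_n\to T_\infty\in[0,\infty]$. By \eqref{data}, the sums defining $X^{\ep_n}(U^n(0))$ have uniformly small tails. So $X_\omega(0)\le C$ for some envelope $\omega$. By \eqref{boot} and Lemma \ref{apriori}, $E_\omega(I_n)\le C$. Together with Lemma \ref{prod} and Proposition \ref{limit}, this shows that the contribution of the blocks $|j|>J$ to $M^{\ep_n}$ tends to $0$ as $J\to\infty$, uniformly in $n$.

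Suppose that $T_\infty=\infty$. Given $T_1$, for large $n$ there is $t_n\le T_1$ with $D_1(t_n)\le C/T_1$. For every $J$,
\[
X_1(t_n)\le C\sup_{|j|>J}\omega_j^{-1}+C4^J/T_1 .
\]
Lemma \ref{apriori} with $\omega\equiv1$ gives $E_1([t_n,T_n))\les X_1(t_n)$. The limit flow is also small for large times, by Proposition \ref{limit}. Hence $\limsup_nM^{\ep_n}[U^n]([T_1,T_n))\to0$ as $T_1\to\infty$.

It remains to treat a single block on a bounded time interval. On $[0,T_1]$ with $T_1<T_\infty$, we use Lemma \ref{blocks}, interpolation with the $L^\infty L^2$ bound, and the fact that $\Gamma\to1$ on each block. If $T_\infty<\infty$, the short remaining interval $[T_1,T_n)$ contributes little, with $T_1=0$ if $T_\infty=0$. Indeed, the blocks are bounded in $L^\infty L^2$, and those measured in $L^\infty_t$ are equicontinuous by the bound \eqref{equi}, which holds on $I_n$. This proves \eqref{claim}.

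\emph{Step 2. Smooth data.} By \eqref{claim}, for each $\eta\le\eta_1/2$ there is $\ep(\eta)>0$ with the following property. If $U$ is a smooth solution with $\ep+X^\ep(U(0)-U_0)<\ep(\eta)$, then for $t\le\min\{T,T_{\max}\}$,
\[
M^\ep[U]([0,t))\le\eta_1\quad\Longrightarrow\quad M^\ep[U]([0,t))\le\eta .
\]
The quantity $M^\ep[U]([0,t))$ is continuous in $t$. After decreasing $\ep(\eta)$, it is below $\eta_1$ for small $t$, and $\inf b(0)>0$. So it never exceeds $\eta$. By \eqref{boot}, Lemma \ref{apriori} applies with an envelope for $U(0)$, and Lemma \ref{fixed}(i) gives $T_{\max}\ge T$. Using Lemma \ref{apriori} once more with $\omega\equiv1$, we arrive at
\begin{equation}\label{final}
E^\ep[U]([0,T))\le C,\qquad M^\ep[U]([0,T))\le\eta .
\end{equation}

\emph{Step 3. General data.} Fix $\ep$ and $U_0^\ep$ with $\ep+X^\ep(U_0^\ep-U_0)<\ep(\eta)$. The smooth data $(1,0,0)+\sum_{|j|\le n}\De_jU_0^\ep$ converge to $U_0^\ep$ for $X^\ep$ and have a common envelope $\omega$. For large $n$ the corresponding solutions satisfy \eqref{final} and $E_\omega\le C$. The latter bound makes $D_1$ and $W$ uniformly integrable in time. By the equations and \eqref{sources}, each block is then equicontinuous in time with values in $L^2$.

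Ascoli's theorem and the envelope give a subsequence along which, locally in space and time, $b$ converges uniformly, $(\nabla b,u)$ converges in $L^\infty L^2$, $(\nabla u,p)$ in $L^2L^2$, and $(\nabla^2u,\nabla p)$ in $L^1L^2$. The limit solves \eqref{sys}. It is continuous for $X^\ep$, because its blocks are continuous and its tails are uniformly small. It satisfies \eqref{final} by Fatou's lemma, and it is unique by Lemma \ref{fixed}(ii).

\emph{Step 4. Conclusion.} Taking $\eta=\eta_1/2$ proves (i). Letting $\eta\to0$ proves \eqref{conv} for $q=1$ and our fixed $r$. Interpolation with the bound on $E^\ep$ gives all finite $q$ and all smaller $r>2$. Bernstein's inequality gives all larger $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{class} with $T=\infty$. In cases (a) and (b), take $b^*=1$ and let $u^*=v$ be the incompressible flow. For $d=2$, every divergence-free datum in $\B^0$ generates a solution in $L^\infty(0,\infty;\B^0)\cap L^1(0,\infty;\B^2)$; see \cite{DM}. In case (b), \eqref{class} follows from Gronwall's lemma and the standard estimate $\sum_j2^{j(s-1)}\|[\De_j,v\cdot\nabla]v\|_{L^2}\les\|\nabla v\|_{L^\infty}\|v\|_{\B^{s-1}}$.

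In case (c), let $\vr^*$ solve $\p_t\vr=k\Delta\log\vr$ with datum $1/b_0$. The maximum principle keeps this equation uniformly parabolic. Its solution is therefore global, smooth and radial \cite{LSU}, and $\|\vr^*-1\|_{L^2}$ is nonincreasing. The interior De Giorgi--Nash and Schauder estimates on cylinders of radius comparable to $\sqrt t$ give
\[
\|\nabla^m(b^*-1)(t)\|_{L^2}\le C_m(1+t)^{-m/2}\qquad(m\ge0).
\]
Thus $(b^*,u^*)$, with $u^*=k\nabla b^*$, is in the class \eqref{class} and solves the first line of \eqref{lim}. The fields $u^*$, $\vr^*u^*$ and $\Div(\vr^*u^*\otimes u^*)$ have the form $f(t,|x|)x$, so $\PP$ annihilates them. Since $\PP(u_0/b_0)=0$, the rest of \eqref{lim} holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that a regular solution with data $(1,u_0,0)$ exists on $[0,R_0^2]$ for some $R_0\le1$. Then $b$ and $\vr$ are bounded, $u\in C_tL^2$, $\p_tu\in L^1L^2$, and by interpolation
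\[
g:=1+\|p\|_{L^2}+\|\nabla u\|_{L^2}+\|u\|_{L^4}^2\in L^2(0,R_0^2).
\]
The balance \eqref{energy} holds, with $\mathsf e(0)=c_1|u_0|^2$. Let $0\le\chi\in C_c^\infty(\R^2)$ equal $1$ on the unit disc, and put $\chi_R=\chi(\cdot/R)$ for $R\le R_0$. The Cauchy--Schwarz inequality and \eqref{energy} give
\[
\Big|\int\mathsf e\chi_R\,dx\Big|\les Rg(t),\qquad\Big|\frac d{dt}\int\mathsf e\chi_R\,dx\Big|\les\frac{g(t)}R .
\]
Integrate the second bound from $0$ to $t$ and average over $t\in(0,R^2)$. This yields $\int_{|x|\le R}|u_0|^2\les R^{-1}\int_0^{R^2}g$. By Hardy's inequality,
\begin{equation}\label{nec}
\int_0^{R_0}\Big(\int_{|x|\le R}|u_0|^2dx\Big)^2\frac{dR}R\les\int_0^{R_0^2}\Big(\frac1t\int_0^tg\Big)^2dt<\infty .
\end{equation}
Now let $\phi\ne0$ be a smooth divergence-free field supported in $\{\frac12<|x|<1\}$. For $\eta>0$ put
\[
u_0(x)=\eta\sum_{n\ge1}n^{-2}\ell_n\phi(\ell_nx),\qquad\ell_n=2^{2^n}.
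\]
By scaling, $\|u_0\|_{\B^0}\les\eta$. The terms have disjoint supports, so $\int_{|x|\le R}|u_0|^2\ge\eta^2n^{-4}\|\phi\|_{L^2}^2$ for $R\ge1/\ell_n$. The left-hand side of \eqref{nec} is then at least $c\,\eta^4n^{-8}\log(R_0\ell_n)$, which tends to infinity with $n$. This is a contradiction.
\end{proof}

\end{document}
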